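# A short proof of Pokorný's theorem on locally convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokorný constructed a nonconvex, compactly supported Lipschitz function on the plane that is locally convex outside a compact totally disconnected set. We give such a function by one formula and verify it in three short steps. A separate section shows that the function can be $C^{1,1}$, in every dimension, or that the exceptional set in the plane can have Hausdorff dimension one. The latter answers a question of Pokorný and Rmoutil.

## 1. Introduction

A function is *locally convex* on an open set if it is convex on some ball around each point of that set. Since convexity in one variable is a local property, this is equivalent to convexity on every segment contained in the set, which is the definition used in [2].

**Theorem 1** (Pokorný [2]). *There are a Lipschitz function $f:\mathbb R^2\to\mathbb R$ with compact support and a compact totally disconnected set $M\subset\mathbb R^2$ such that $f$ is locally convex on $\mathbb R^2\setminus M$ but is not convex on $\mathbb R^2$.*

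**Previous work.** Theorem 1 disproves a claim of Pasqualini [1, Theorem 51]. The only proof I know of is the original one. It repeatedly cuts channels through a polygonal set and redefines the function on them. It uses a chain of technical lemmas to control the Lipschitz constants, and Kirszbraun's theorem to extend the function.

Pokorný and Rmoutil [3, Theorem 2 and Lemma 5.1] found a simpler counterexample to Pasqualini's claim, with $M=K\times K$ for a Cantor set $K$ of positive measure. As they point out, it does not give compact support. In fact no such product can prove Theorem 1. The function would be convex and compactly supported, hence zero, on a dense set of vertical lines.

**What is new.** Section 2 proves Theorem 1 in full with an explicit function. It needs no iteration, extension theorem or tracking of Lipschitz constants.

The idea of adding convex functions that are quadratic on a dense family of thin strips appears in [3], with strips in two directions. We use three directions and require convexity only where two strips cross. The remaining set is still totally disconnected. At a crossing the strips can compensate for a negative definite quadratic form, so our function can tend to $-\infty$. Its positive part then has compact support.

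Section 3 proves two strengthenings. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Let $U\subset\mathbb R$ be a dense open set of finite measure $|U|$, for example a union of intervals of lengths $2^{-n}$ centred at the rationals. Put
$$
g(t)=\int_0^t\!\!\int_0^s \mathbf 1_U(r)\,dr\,ds .
$$
Then $g'$ is nondecreasing and $|g'|\le |U|$. So $g$ is convex and Lipschitz, and $g''=1$ on $U$.

With the linear forms $\ell_1=x$, $\ell_2=y$, $\ell_3=-x-y$ on $\mathbb R^2$, define
$$
\boxed{\;F=1+\sum_{i=1}^3\bigl(6g(\ell_i)-\ell_i^2\bigr),\qquad f=\max(F,0).\;}
$$
Let $E$ be the closed set of points at which at most one of $\ell_1,\ell_2,\ell_3$ takes a value in $U$, and let $M=E\cap\{F\ge0\}$. Below, $\{i,j,k\}=\{1,2,3\}$.

**Step 1: $M$ is compact, and $f$ is Lipschitz, compactly supported and not convex.** Since $g$ grows at most linearly, $F\to-\infty$ at infinity. Hence $M$ and the support of $f$ are compact. As $F$ is $C^1$, it follows that $f$ is Lipschitz. Since $f(0)=1$ and $f(\pm p)=0$ for large $|p|$, it is not convex.

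**Step 2: $f$ is convex near every $p\notin M$.** If $F(p)<0$, then $f=0$ near $p$. Otherwise $p\notin E$, so $\ell_i(p),\ell_j(p)\in U$ for some $i\ne j$. Since $\ell_k^2=2\ell_i^2+2\ell_j^2-(\ell_i-\ell_j)^2$, we have
$$
F=1+\bigl[6g(\ell_i)-3\ell_i^2\bigr]+\bigl[6g(\ell_j)-3\ell_j^2\bigr]+6g(\ell_k)+(\ell_i-\ell_j)^2 .
$$
The two square brackets are affine near $p$, because $g''=1$ on $U$. The other terms are convex. So $F$ is convex near $p$, and so is $\max(F,0)$.

**Step 3: $E$, and hence $M$, is totally disconnected.** Suppose that a connected set $C\subset E$ has more than one point. Then some $\ell_k(C)$ is a nondegenerate interval, so there is $p\in C$ with $\ell_k(p)\in U$. The other two forms are coordinates on the plane. As $U$ is dense, $p$ lies in arbitrarily small parallelograms
$$
P=\{a<\ell_i<a',\ \ b<\ell_j<b'\},\qquad a,a',b,b'\in U .
$$
Take $P$ so small that $\ell_k(\overline P)\subset U$ and $C\not\subset P$. Being connected, $C$ meets $\partial P$. But at every point of $\partial P$, both $\ell_k$ and one of $\ell_i,\ell_j$ take values in $U$. This contradicts $C\subset E$. $\qquad\blacksquare$

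## 3. Two strengthenings

**Theorem 2.**

(a) *Theorem 1 holds in $\mathbb R^d$ for every $d\ge2$, with $f$ of class $C^{1,1}$.*

(b) *In Theorem 1, with $f$ Lipschitz, the set $M$ can have Hausdorff dimension $1$, and in particular Lebesgue measure zero.*

Pokorný and Rmoutil [3, Problem 6.2] asked whether a continuous nonconvex function on $\mathbb R^2$ can be locally convex outside a closed totally disconnected null set. Part (b) shows that it can. I know of no earlier answer.

Both parts are sharp. A $C^2$ function that is locally convex on a dense open set is convex, by continuity of its Hessian. If $M\subset\mathbb R^2$ has zero length, then in each direction almost every line misses $M$, so $f$ is convex by continuity (compare [2]). For (b) it therefore suffices to obtain dimension at most $1$.

### Proof of (a)

**Lemma 3.** *Let $d\ge2$ and $\Lambda,\varepsilon>0$. There are a convex $\varepsilon$-Lipschitz function $G\in C^{1,1}(\mathbb R^d)$ with $G(0)=0$ and a closed totally disconnected set $E$ such that $G(z)-\Lambda|z|^2$ is locally convex outside $E$.*

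*Proof.* Take linear forms $\ell_1,\dots,\ell_{2d-1}$, any $d$ of which are independent. Choose $A>0$ so that $\frac A2\sum_{i\in I}\ell_i(z)^2\ge\Lambda|z|^2$ for every set $I$ of $d$ indices. Put $G=A\sum_i g(\ell_i)$, with $g$ as in Section 2 and $|U|$ so small that $G$ is $\varepsilon$-Lipschitz. Since $g'$ is Lipschitz, $G\in C^{1,1}$.

Let $E$ be the closed set where fewer than $d$ of the forms take values in $U$. Near a point outside $E$, the function $G-\frac A2\sum_{i\in I}\ell_i^2$ is convex for some set $I$ of $d$ indices. Hence so is $G-\Lambda|z|^2$.

Let $C\subset E$ be connected and nonempty. Choose $p\in C$ to maximize the size of $J=\{i:\ell_i(p)\in U\}$. Since $|J|<d$, we can use $d$ forms with indices outside $J$ as coordinates. Enclose $p$ in an open coordinate box $P$ whose defining intervals have endpoints in $U$. If $P$ is small, more than $|J|$ forms take values in $U$ at each point of $\partial P$. So $C$ misses $\partial P$, and $C\subset P$. As $P$ can be arbitrarily small, $C=\{p\}$. $\square$

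Take $\Lambda=\varepsilon=1$ and put
$$
F=1+G-|z|^2,\qquad f=\max(F,0)^2,\qquad M=E\cap\{F\ge0\}.
$$
As in Step 1, $M$ and the support of $f$ are compact, and $f$ is Lipschitz and not convex. The gradient $\nabla f=2\max(F,0)\nabla F$ is Lipschitz. Since $t\mapsto\max(t,0)^2$ is convex and nondecreasing, $f$ is locally convex outside $M$. $\qquad\blacksquare$

### Proof of (b)

For $H:\mathbb R^2\to\mathbb R$, let $N(H)$ be the closed set of points near which $H$ is not convex. Call $H$ *semiconvex* if $H+\Lambda|z|^2$ is convex for some $\Lambda>0$. Call a compact set *$\varepsilon$-small* if its components have diameter less than $\varepsilon$ and it is covered by finitely many open discs $B_m$ with $\sum_m(\operatorname{diam}B_m)^{1+\varepsilon}<\varepsilon$.

**Lemma 4.** *Let $H$ be semiconvex, let $V\supset N(H)$ be bounded and open, and let $\varepsilon>0$. There are an $\varepsilon$-Lipschitz function $w$ and an open set $V'\subset V$ such that*

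- *$w(0)=0$ and $N(w)\subset V$;*
- *$H+w$ is semiconvex, $N(H+w)\subset V'$, and $\overline{V'}$ is $\varepsilon$-small.*

*Proof.* Let $H+\Lambda|z|^2$ be convex. Choose a smooth $\zeta\ge0$ with compact support $S\subset V$ and $\zeta=1$ near $N(H)$.

For $0<\eta<r<1$, let $\sigma$ be the convolution of $\operatorname{dist}(t,r\mathbb Z)^2$ with a standard mollifier supported in $[-\eta,\eta]$. Then $|\sigma|,|\sigma'|\le r$. The function $s(x,y)=\sigma(x)+\sigma(y)$ has Hessian $2\,\mathrm{Id}$ outside the closed $\eta$-neighbourhood $T$ of a square grid of lines with spacing $r$. Put
$$
v=\Lambda\zeta s+\tfrac{\varepsilon}{4}\sqrt{1+|z|^2}.
$$
Both $\nabla(\zeta s)$ and $D^2(\zeta s)-\zeta D^2s$ vanish outside $S$ and are $O(r)$, uniformly in $\eta$. The Hessian of $\sqrt{1+|z|^2}$ is positive definite, uniformly on $S$. So we can fix $r$ so small that, for every $\eta$, the function $v$ is $\varepsilon/2$-Lipschitz and
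$$
D^2v\ge2\Lambda\zeta\,\mathrm{Id}\quad\text{outside } S\cap T .
$$
Let $p\notin S\cap T$. If $p\in N(H)$, then $v-\Lambda|z|^2$ is convex near $p$. Otherwise $H$ and $v$ are both convex near $p$. Hence $N(H+v)\subset S\cap T$.

With $r$ fixed, $S\cap T$ is covered by $O(1/\eta)$ open discs $B_m$ of diameter $\eta$. Fix $\eta$ so small that $\sum_m(\operatorname{diam}B_m)^{1+\varepsilon}<\varepsilon$.

Since $D^2v$ is bounded, $H+v+\Lambda'|z|^2$ is convex for some $\Lambda'>0$. Take $G$ and $E$ from Lemma 3 for $\Lambda'$ and $\varepsilon/2$, and put $w=v-v(0)+G$. Then $w$ is $\varepsilon$-Lipschitz, $w(0)=0$, $N(w)\subset S$, and $H+w$ is semiconvex. Moreover,
$$
N(H+w)\subset S\cap T\cap E .
$$
The set on the right is compact and totally disconnected, so it splits into finitely many disjoint compact sets of diameter less than $\varepsilon/2$. A sufficiently thin neighbourhood of it serves as $V'$. $\square$

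Let $H_0$ be the function $f$ of Section 2. It is semiconvex, being the maximum of two semiconvex functions. Let $V_0$ be an open disc with centre $0$ and radius $R\ge1$ that contains its support.

For $n\ge1$, apply Lemma 4 to $H_{n-1}$, $V_{n-1}$ and $\varepsilon_n=2^{-n}/(4R)$. This gives $w_n$ and $V_n$, and we set $H_n=H_{n-1}+w_n$. Put
$$
H=H_0+\sum_{n\ge1}w_n,\qquad M=\bigcap_{n\ge1}\overline{V_n}.
$$
The series converges locally uniformly, $H$ is Lipschitz, $H(0)=1$, and $|H-H_0|\le\frac14$ on $V_0$. The compact set $M$ is $\varepsilon_n$-small for every $n$. So it is totally disconnected and has Hausdorff dimension at most $1$.

Each $p\notin M$ lies in an open disc that misses some $\overline{V_n}$. On this disc $H_n$ and all $w_m$ with $m>n$ are convex, and hence so is $H$.

Finally, define $\tilde f=\max(H-\frac12,0)$ on $V_0$ and $\tilde f=0$ elsewhere. This function vanishes outside the support of $H_0$, which is a compact subset of $V_0$. It is therefore Lipschitz, compactly supported and locally convex outside $M$. Since $\tilde f(0)=\frac12$, it is not convex. $\qquad\blacksquare$
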